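\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{On rational plane curves with a single double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational plane curves of degree $d$ whose only singular point has multiplicity two. In characteristic zero they exist only for $d\le 6$, while Koll\'ar recently found examples of degrees $2^n$ and $2^n+2$ in characteristic two. This left open whether the degree is bounded in odd characteristic, and which curves occur. We classify these curves for all $d\ge7$ in every characteristic $p>0$. For odd $p$ such a curve exists if and only if $d-2$ or $d^2-3d+3$ is a power of $p$, and it is then projectively unique. For $p=2$ there are three explicit families, of degrees $2^n$, $2^n+1$ and $2^n+2$. In particular, the asymptotic bound $\frac34d^2$ for $A_k$-singularities of complex curves fails in every positive characteristic.
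\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic $p$. Let $C\subset\PP^2$ be an irreducible curve of degree $d$ and let $P\in C$ be a \emph{double point}, that is, a point of multiplicity two. We write $\widehat\OO$ for the completed local ring of $C$ at $P$ and $\delta$ for its colength in its normalization. If $\xi\in\widehat\OO$ generates an ideal of colength two, the normalization has a $K[[\xi]]$-basis $1,e$, and
\begin{equation}\label{eq:ring}
\widehat\OO=K[[\xi]]\oplus K[[\xi]]\,\xi^\delta e .
\end{equation}
The point $P$ has either one branch, in which case we call it a \emph{cusp} and put $N=2\delta+1$, or two branches, in which case we put $N=2\delta$. It is said to be of \emph{type} $A_{N-1}$. For $p\neq2$ it has the equation $\rho^2=\xi^N$ in suitable formal coordinates.

The genus formula gives $2\delta\le(d-1)(d-2)$. We call $C$ \emph{extremal} if equality holds. Equivalently, $C$ is rational and the double point $P$ is its only singularity.

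It is a classical problem to decide which singularities occur on plane curves of a given degree. For double points of complex curves, the following bound is much stronger than the genus formula when the degree is large.

\begin{theorem}[\cite{GN00}]\label{thm:GN}
If a reduced complex plane curve of degree $2n$ has a point of type $A_k$, then $k\le 3n(n-1)+1$.
\end{theorem}

Extremal curves of small degree were constructed by Yoshihara. His sextic has a point of type $A_{19}$.

\begin{theorem}[\cite{Yos79}, cf.\ \cite{Kol26}]\label{thm:Y}
Over $\mathbb C$, extremal curves exist exactly in the degrees $3\le d\le6$.
\end{theorem}

Koll\'ar observed that this fails in characteristic two. He used it to exhibit sequences of blow-ups which cannot be lifted to characteristic zero with their discrepancies.

\begin{theorem}[\cite{Kol26}]
For $p=2$ there are extremal curves of degrees $2^n$ and $2^n+2$ for all $n\ge2$.
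\end{theorem}

Koll\'ar's construction produces multiplicities divisible by $p$, so it gives double points only for $p=2$. We know of no earlier extremal curves of unbounded degree in a fixed odd characteristic, and of no classification in any positive characteristic. Theorems \ref{thm:two} and \ref{thm:odd} below list all extremal curves of degree $d\ge7$, for $p=2$ and for odd $p$ respectively. Their proofs do not use the three theorems above.

\section{Vector fields}

From now on $p>0$, and $C=\{f=0\}$ is an extremal curve of degree $d\ge7$ with singular point $P$ and normalization $\nu:\PP^1\to C$. In this section we show that $C$ is tangent to a global vector field. Over $\mathbb C$, the link between a large Tjurina number and vector fields of low degree is due to du Plessis and Wall \cite{dPW99}. We use the vector bundle form of this argument (cf.\ \cite{Ell20}), which works in any characteristic.

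\begin{proposition}\label{pro:field}
There is a non-zero $\theta\in H^0(\PP^2,T_{\PP^2})$ tangent to $C$ such that $\theta^p=\theta$ or $\theta^p=0$.
\end{proposition}

\begin{proof}
The Tjurina number $\tau$ of $P$ is at least $2\delta-1$. Indeed, for odd $p$ the Tjurina ideal lies in $(\rho,\xi^{N-1})$. For $p=2$, \eqref{eq:ring} gives an equation $\rho^2+\xi^\delta a(\xi)\rho+\xi^{2\delta}b(\xi)$, whose Tjurina ideal lies in $(\rho^2,\xi^{\delta-1}\rho,\xi^\delta)$.

Let $E$ be the sheaf of vector fields tangent to $C$. It is the kernel of the natural map $T_{\PP^2}\to\OO_C(d)$, whose cokernel has length $\tau$. It is locally free of rank two with $c_1=3-d$. By Riemann--Roch,
$$\chi(E(n))=\chi(\OO(n))+\chi(\OO(n+3-d))-c_2 .$$
Comparison with $\chi(E)=8-d(d+3)/2+\tau$ gives $c_2=d^2-3d+3-\tau\le2$.

Suppose $H^0(E)=0$. Then $H^2(E(d-4))\cong H^0(E(-2))^*=0$, while $\chi(E(d-4))=\binom{d-2}2-c_2>0$. So the least $b$ with $H^0(E(b))\ne0$ satisfies $1\le b\le d-4$. A non-zero section of $E(b)$ has finitely many zeros, whence
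$$0\le c_2(E(b))=c_2-b(d-3-b)\le 2-(d-4)<0 .$$
Thus $H^0(E)\neq0$. The iterated $p$-th powers of a non-zero element span a commutative subalgebra of $H^0(E)$. On it the $p$-th power map is $p$-linear, and so it kills or fixes a non-zero vector.
\end{proof}

We fix such a $\theta$. It is given by a $3\times3$ matrix modulo scalars. After adding a scalar, the matrix satisfies the same equation as $\theta$.

\section{Characteristic two}

In this section $p=2$. We prove that the following examples exhaust the extremal curves of degree at least $7$ (Theorem \ref{thm:two}). Types (a) and (c) come from the construction in \cite{Kol26}.

\begin{example}\label{ex:two}
Let $q\ge8$ be a power of $2$ and $h\in K[T]$. Consider the projective closures of the curves
\begin{itemize}
\item[(a)] $t\mapsto(t^q,\ t+h(t^2))$ with $\deg h=q/2-1$,
\item[(b)] $t\mapsto(t^q,\ t^{-1}+h(t^2))$ with $\deg h=q/2-1$,
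\item[(c)] $t\mapsto(t^q,\ t+h(t^2))$ with $\deg h=q/2+1$.
\end{itemize}
Each map $\PP^1\to\PP^2$ is injective, is an immersion for $t\ne\infty$, and has multiplicity two at $t=\infty$. So these curves are extremal, of degrees $q$, $q+1$ and $q+2$.
\end{example}

\begin{lemma}\label{lm:two}
Let $a,b\in tK[[t]]$ with $\ord a=2$, and assume that $K[[a,b]]$ has finite colength $\delta_0$ in $K[[t]]$. Then $\ord db\ge\min(\ord da,\,2\delta_0)$.
\end{lemma}

\begin{proof}
Subtracting powers of $a$ successively, we write $b=h(a)+b_1$ with $\ord b_1$ odd. Then $\ord b_1=2\delta_0+1$ and $db=h'(a)\,da+db_1$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $p=2$. A curve of degree $d\ge7$ is extremal if and only if it is projectively equivalent to a curve of Example \ref{ex:two}.
\end{theorem}

\begin{proof}
Let $C$ be extremal.

\emph{Step 1.} The matrix of $\theta$ is idempotent or of square zero, so up to a scalar summand it has rank one. In suitable coordinates $\theta=\ell\,\partial_y$ with $\ell$ linear, and hence $f_y=0$. It follows that $d(x/z)=0$ on $C$. Write $x/z=u^q$, where $q\ge2$ is a power of $2$ and $u:\PP^1\to\PP^1$ is separable of degree $k$. If $m\in\{0,1,2\}$ is the multiplicity of $C$ at $O=(0:1:0)$, then $d=kq+m$.

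Blow up $O$ to get the ruled surface $\Sigma_1$. The strict transform of $C$ again has exactly one singularity, a double point, which we still call $P$. The differential of its parametrization takes values in the relative tangent bundle of $\Sigma_1\to\PP^1$, which has degree $d+m$ on the curve. So the differential has $d+m-2$ zeros, all over $P$. In particular $P$ is a cusp.

Take a base coordinate $x_1$ and a fibre coordinate $y_1$ centred at $P$. After a M\"obius transformation of $u$ we have $x_1=u^q$. Replacing $y_1$ by $y_1+x_1$ if necessary, we get
$$\ord y_1=2,\qquad \ord dy_1=d+m-2 .$$

\emph{Step 2.} Suppose $k\ge2$. Raising the fibre coordinate to the $q$-th power defines a bijective morphism from $\Sigma_1$ to the Hirzebruch surface $\Sigma_q$. The image $C'$ of our curve is parametrized birationally by $t^q$, locally as $(u^q,y_1^q)$. It is therefore smooth outside the image of $P$. It has intersection number $k$ with a fibre and $m$ with the negative section. By adjunction, the colength $\delta_0$ of $K[[u,y_1]]$ satisfies
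$$2\delta_0=2p_a(C')=(k-1)(kq+2m-2)\ge d+m-2 .$$
The Hurwitz formula and Lemma \ref{lm:two} now give
$$2k-2\ge\ord du\ge kq+2m-2 .$$
Hence $q=2$, $m=0$, $k=d/2\ge4$, and $u$ is ramified only at $P$, with $\ord du=2k-2$.

We may assume $P=(0:0:1)=\nu(\infty)$. Write $\nu=(A^2:B:D^2)$ with polynomials $A,B,D$ in $t$, where $u=A/D$ and $\deg D=k$. Neither $d\nu$ nor the differential of the map $u$ has a zero for $t\ne\infty$, so $B'$ and $(AD)'$ are non-zero constants. Thus $B=E^2+cAD$ for some polynomial $E$ and some $c\ne0$. Put $e=E/D$.

The map $(A:E:D)$ is injective, because $\nu$ factors through it, and it is an immersion for $t\neq\infty$. Its image is a curve of degree $k\ge4$ with a single singular point. So at $t=\infty$ both $u$ and $e$ have order at least two, and $K[[u,e]]$ has colength $(k-1)(k-2)/2$. Since the branch $(u^2,e^2+cu)$ has multiplicity two, $\ord u=2$. Lemma \ref{lm:two} gives $\ord de\ge2k-2$.

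Each of $du$, $de$ and $u\,de+e\,du$ has the form $G\,dt/D^2$ with $G$ a polynomial. For $G\neq0$ such a form has order $2k-2-\deg G$ at infinity. Therefore $de=c'du$ with $c'\in K$, and $u\,de+e\,du=0$. This gives $e=c'u$, so the image of $(A:E:D)$ is a line, a contradiction.

\emph{Step 3.} Thus $k=1$, and $q\ge8$. We may take $u=t$, with $P$ at $t=\infty$ and, if $m=1$, with $O$ at $t=0$. The affine coordinates are then $x=t^q$ and a Laurent polynomial $y$. For $m\in\{0,2\}$, $y$ is a polynomial whose derivative has no zero. For $m=1$, $y$ has a simple pole at $0$ and its derivative has no zero in $K^*$. After scaling, $y=t+h(t^2)$ or $y=t^{-1}+h(t^2)$ respectively. If $m=2$, then $\deg y=q+2$. If $m\le1$, we remove the term $t^q$ by subtracting a multiple of $x$. Multiplicity two at $P$ then means that $\deg y=q-2$.
\end{proof}

\section{Odd characteristic}

We now assume that $p$ is odd. There are two series of examples, and the main result of this section says that there are no others.

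\begin{example}\label{ex:Cq}
For $q=p^n$, $n\geq1$, let $C_q$ be the image of
$$t\longmapsto(x:y:z)=\bigl(t:(1+t)^q:t^2(1-t)^q\bigr).$$
We have $yz/x^2=(1-t^2)^q$, so two distinct parameters in $K^*$ with the same image must be $t$ and $-t$. Equality of $y/x$ would then give $1+t^q=-1+t^q$. As $0$ and $\infty$ go to $(0:1:0)$ and $(0:0:1)$, the map is injective. The forms $d(y/x)=-(1+t)^qt^{-2}dt$ and $d(z/x)=(1-t)^qdt$ have no common zero in $K^*$, and $x/y$ has order one at $t=0$. At $t=\infty$ the functions $y/z$ and $x/z$ have orders $2$ and $q+1$. Hence $C_q$ is extremal of degree $q+2$.
\end{example}

\begin{example}\label{ex:Kd}
Assume that $d^2-3d+3$ is a power of $p$, and consider the Klein--Hurwitz curve
$$H_d:\quad x^{d-1}y+y^{d-1}z+z^{d-1}x=0 .$$
It meets $xyz=0$ only at the three coordinate points, where it is smooth. The three monomials define an isogeny of the torus of degree $d^2-3d+3$. This isogeny is purely inseparable and maps the curve to a line. A point of the torus is singular on $H_d$ exactly when its image is $(1-d:1:d-2)$. Since $p\nmid(d-1)(d-2)$, there is exactly one such point, and the second $x$-derivative of the equation does not vanish there. So $H_d$ is irreducible, rational and extremal. Cusps of this inseparable origin also occur in Tyomkin's examples on toric surfaces \cite{Tyo13}.
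\end{example}

\begin{theorem}\label{thm:odd}
Let $p$ be odd. A curve of degree $d\ge7$ is extremal if and only if one of the following holds.
\begin{itemize}
\item[(i)] $d-2$ is a power of $p$, and the curve is projectively equivalent to $C_{d-2}$.
\item[(ii)] $d^2-3d+3$ is a power of $p$, and the curve is projectively equivalent to $H_d$.
\end{itemize}
\end{theorem}

The proof needs five lemmas and three propositions. A first integral of $\theta$ restricts to a $p$-th power on $C$. We choose one which is a $q$-th power with $q$ as large as possible, and study the derivative of its $q$-th root. After clearing denominators, either this derivative is regular on $C$, and so is a form of small degree, or it gives a non-zero residue at $P$.

We call the three coordinate points \emph{vertices}.

\begin{lemma}\label{lm:cases}
In suitable coordinates one of the following holds.
\begin{itemize}
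\item[(N)] $\theta=z\partial_x+x\partial_y$. Its only zero $O=(0:1:0)$ is a smooth point of $C$, at which $C$ meets $z=0$ with multiplicity $j\ge2$. The point $P$ has two branches, and $\theta=d/dt$ on $\PP^1$, where $\nu(\infty)=O$.
\item[(S)] $\theta$ is diagonal with three distinct eigenvalues in $\FF_p$, and either
\begin{itemize}
\item[(S1)] $P$ is a cusp, not a vertex, and $C$ contains all vertices, or
\item[(S2)] $P$ has two branches, is not a vertex, and $C$ contains exactly two vertices, or
\item[(S3)] $P$ is a cusp at a vertex, and $C$ contains exactly two vertices.
\end{itemize}
In cases (S2) and (S3), $\theta$ is a constant multiple of $t\,d/dt$, where $\nu(0)$ and $\nu(\infty)$ are the two vertices on $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider any local vector field $\vartheta$ tangent to $C$. At $P$, with equation $\rho^2=\xi^N$, tangency forces $\vartheta\rho$ to vanish. A branch at $P$ has a parameter $s$ with $\xi=s$ or $\xi=s^2$, and $\vartheta s$ is then $\vartheta\xi$ or $\vartheta\xi/2s$. So the field induced on $\PP^1$ vanishes exactly over the zeros of $\vartheta$. It is regular, except for a simple pole when $P$ is a cusp with $\vartheta(P)\ne0$.

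If the matrix of $\theta$ had a two-dimensional eigenspace, we could divide $\theta$ by a linear form. This would give a non-zero rational section of $T_{\PP^1}\otimes\nu^*\OO(-1)$ with at most one simple pole, which is impossible in degree $2-d$. Hence the matrix is one nilpotent Jordan block or has distinct eigenvalues in $\FF_p$.

Counted with multiplicity, $\theta$ has three zeros on $\PP^1$ if $P$ is a cusp with $\theta(P)\neq0$, and two otherwise. They are all simple if $\theta^p=\theta$, and all multiple if $\theta^p=0$.

In the nilpotent case exactly one branch therefore passes through $O$. For $a=x/y$ and $b=z/y$ we have
$$\theta a=b-a^2,\qquad \theta b/b=-a .$$
If $O=P$, then $\theta$ has order two on this branch. The second equation excludes $\ord b=2$, so $\ord a=2$. The first then gives $\ord b=3$, that is $N=3$, which is absurd. So $O$ is a smooth point. The first equation gives $\ord b\ge2$, hence $\ord a=1$, and the second shows that $\theta$ has order exactly two. This proves (N).

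In the diagonal case it remains to exclude that $P$ is a vertex, say $(0:0:1)$, with two branches. The other vertices would not lie on $C$, so $f$ would contain $x^d$ and $y^d$. As $f$ is an eigenvector of $\theta$, we get $p\mid d$, and the eigenvalue is $0$. The tangent cone at $P$ is a square and an eigenvector, so $f$ also contains $x^2z^{d-2}$ or $y^2z^{d-2}$. Both have non-zero eigenvalue, a contradiction.
\end{proof}

In what follows, $q>1$ always denotes a power of $p$.

\begin{lemma}\label{lm:coset}
Let $\Phi=\sum_{i=0}^{q-1}\xi^i\Phi_i$, where $\theta\xi\ne0$ on $C$ and each $\Phi_i$ restricts to a $q$-th power in $K(C)$. If $\Phi$ restricts to a $q$-th power, then $\Phi_i|_C=0$ for $i>0$. If $\Phi$ is an irreducible polynomial or Laurent polynomial equation of $C$ in two coordinates, and the summands have disjoint supports, then only one summand is non-zero.
\end{lemma}

\begin{proof}
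The powers $1,\xi,\dots,\xi^{q-1}$ form a basis of $K(C)$ over $K(C)^q$. This gives the first assertion. In the second, every summand vanishes on $C$ and so is a multiple of $\Phi$. Comparing Newton polygons, it is a constant multiple.
\end{proof}

Put $\mathbf x=(x,y,z)$ and $\alpha=\det(\mathbf x,\theta\mathbf x,d\mathbf x)\in H^0(\Omega^1_{\PP^2}(3))$. This form kills $\theta$ and has the same zeros as $\theta$. Along $C$ we can write
\begin{equation}\label{eq:g}
df=g\,\alpha,
\end{equation}
where $g$ is a rational section of $\OO_C(d-3)$. Contracting the Poincar\'e residue with $\theta$ shows that $\omega_C(3-d)$ has a generator $\omega$ with $\omega(\theta)=1/g$.

\begin{definition}
An \emph{integral of level $q$} is a rational function $w$ on $\PP^2$ such that $w|_C=u^q$ for a non-constant $u\in K(C)$, and $dw=\alpha/B_w$ for a homogeneous rational function $B_w$ of degree $3$ with no zero or pole along $C$. We attach to it the rational section
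$$\psi=(\theta u)^q\,B_w\quad\text{of }\OO_C(3).$$
We say that $w$ is \emph{split} at a point $R$ if $w=H(\eta)$, where $H\in K((T))$ and $\eta$ belongs to a system of formal coordinates $(\xi,\eta)$ of $\PP^2$ at $R$.
\end{definition}

For instance, $w$ is split at $R$ if it is regular there with $dw(R)\ne0$. It is also split if it is a unit times the $n$-th power of a local coordinate, with $p\nmid n$.

Regularity of sections always refers to the local rings of $C$, not of $\PP^1$. An everywhere regular section of $\OO_C(e)$ is the restriction of a form of degree $e$.

\begin{lemma}\label{lm:local}
Let $w$ be an integral of level $q$ which is split at $R\in C$, where $\theta(R)\neq0$. Then $\eta$ is a $q$-th power on each branch at $R$. If $R\ne P$, then $\psi$ is regular at $R$. If $R=P$, then $q\mid N$, the curve has an equation $\rho^2=\xi^N\cdot(\text{unit of }K[[\xi]])$ with $\rho\equiv\eta\bmod\xi^q$, and
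\begin{equation}\label{eq:polar}
\psi\equiv\frac Nq\cdot\varepsilon\,\frac{\rho}{\xi^q}\pmod{\widehat\OO}
\end{equation}
for a unit $\varepsilon$. In particular $\psi$ is regular at $P$ if $p\mid N/q$.
\end{lemma}

\begin{proof}
Since $\alpha=B_wH'(\eta)\,d\eta$ does not vanish at $R$, the factor $B_wH'(\eta)$ is a unit, $\theta\eta=0$, and $\theta\xi$ is a unit.

Suppose that $\eta=v^{q_0}$ on a branch, where $q_0\mid q$. Then $w=H_0(v)^{q_0}$, where $H_0$ arises from $H$ by taking $q_0$-th roots of the coefficients. If $q_0<q$, then $H_0'(v)\,dv=0$, so $v$ is a $p$-th power. By induction $\eta=v^q$ and $u=H_0(v)$. Hence $(\theta u)^q=H'(\eta)(\theta v)^q$, and $\psi$ is a unit times $(\theta v)^q$. This is regular if $R\ne P$.

Let $R=P$. As $\eta$ has order at least $3$ on each branch, the normalization is free of rank two over $K[[\xi]]$. Write $v=v_0+v_1$ with $v_0\in\xi K[[\xi]]$ and $v_1$ of trace zero, so that $v_1^2=\beta\in K[[\xi]]$. Put $\rho=\eta-v_0^q$. On $C$ this equals $v_1^q$, so $\rho^2=\beta^q$ is an equation of $C$, and $N=q\ord\beta$. Finally,
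$$(\theta v)^q=(\theta\xi)^q\Bigl((v_0')^q+\rho\,\bigl(\beta'/2\beta\bigr)^q\Bigr),$$
and $\beta'/\beta\equiv(N/q)\xi^{-1}$ modulo $K[[\xi]]$.
\end{proof}

\begin{lemma}\label{lm:vertex}
In case (S), let $R\in C$ be a vertex, and let $\xi,\eta$ be local coordinates at $R$ which are eigenfunctions of $\theta$. If $\xi^i\eta^j=u^q$ on $C$ with $p\nmid ij$, then $\xi\eta\,(\theta u/u)^q$ is regular at $R$.
\end{lemma}

\begin{proof}
The function $\varphi=(\theta u/u)^q$ has no pole on the branch at $R$, because $\theta$ vanishes there. This suffices if $R\ne P$.

Otherwise $R$ is a cusp, and by symmetry we may assume $\xi=s^2$ for a parameter $s$. Then $\theta$ is a constant multiple of $s\,d/ds$. Choose $k$ with $kj\equiv1\bmod q$. Taking the $k$-th power of the given relation, we get $\eta=\xi^nu_1^q$ with $(\theta u_1/u_1)^q=k\varphi+c$, $c\in K$. Thus $\eta(k\varphi+c)=s^{2n}(\theta u_1)^q$. Every power of $s$ in this series also occurs in $\eta$. Since $\widehat\OO=K[[s^2]][\eta]=K[[s^2,s^N]]$, we get $\eta\varphi\in\widehat\OO$.
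\end{proof}

The last lemma is a Cayley--Bacharach type consequence of the residue theorem.

\begin{lemma}\label{lm:residue}
Let $\theta(P)\ne0$, and let $w$ be an integral of level $q$, split at $P$, with $p\nmid N/q$. Let $G$ be a form of degree $e-3$ such that $G(P)\ne0$ and $G\psi$ is regular on $C\setminus\{P\}$. Let $W$ be the scheme at $P$ with ideal $(\eta,\xi^q)$, so that $\OO_W=K[\xi]/(\xi^q)$.
\begin{itemize}
\item[(a)] No form of degree $d-3-e$ has order exactly $q-1$ in $\OO_W$.
\item[(b)] We have $q\ge d-1-e$. If $P$ has two branches, then $d\le2e+2$.
\item[(c)] Assume (S), and that $\alpha$ is a constant multiple of $B\,dw/w$ for a cubic form $B$. Then there is no form $h$ of degree $d-3-e$ with $h(P)\ne0$ such that $f/(hGB^2)$ is a Laurent polynomial in $w$ and in $q$-th powers of functions with no zero or pole along $C$.
\end{itemize}
\end{lemma}

\begin{proof}
For a germ $h$ of a section of $\OO_C(d-3-e)$ at $P$, let $\lambda(h)$ be the sum of the residues of $hG\psi\omega$ on the branches at $P$. If $h$ is a form, then $\lambda(h)=0$ by the residue theorem.

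Locally $\omega$ is a unit times $d\xi/\rho$. By \eqref{eq:polar}, $\lambda(h)$ is the sum of the residues of $\varepsilon_1h\,\xi^{-q}d\xi$, for a unit $\varepsilon_1$. Taking the trace to $K((\xi))$, we see that $\lambda(h)$ is twice the coefficient of $\xi^{q-1}$ in the image of $\varepsilon_1h$ in $\OO_W$. This proves (a).

(b) Linear forms take the orders $0$ and $1$ in $\OO_W$, so (a) gives $q-1>d-3-e$.

Let $P$ have two branches. Then $q$ divides $d-1$ or $d-2$, and $N\ge2q$, so $f\in(\eta,\xi^q)^2$. Let $k\le q$ be the largest integer such that a non-zero linear form lies in $(\eta,\xi^k)$. Then $k\ge2$, and $2k\le d$ by B\'ezout's theorem. Write $q-1=ak+b$ with $0\le b<k$. Some product of $a+b$ linear forms has order exactly $q-1$. If $a=0$, then $a+b\le k-1$. If $a\ge1$, then $2(a+b)\le ak+b+1=q$, so $a+b\le(q-1)/2$. In both cases $a+b\le\lfloor d/2\rfloor-1$. By (a), $d-3-e<\lfloor d/2\rfloor-1$, that is, $d\le2e+2$.

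(c) Suppose that $h$ exists, and put $F=f/(hGB^2)$. Then $dF=F_1\,dw/w$, where $F_1$ is a $q$-th power on $C$. Up to non-zero constants we have $g=hGBF_1$ and $\psi=B(\theta u/u)^q$. Hence $hG\psi/g$ is a $q$-th power on $C$.

Let $\zeta$ be a ratio of two distinct homogeneous coordinates which do not vanish at $P$. As $\theta\zeta/\zeta\in K^*$, we get $hG\psi\omega=\gamma^q\,d\zeta/\zeta$ for some $\gamma\in K(C)$. For $0<i<q$ the form $\gamma^q\zeta^i\,d\zeta/\zeta$ is killed by a power of the Cartier operator, so all its residues vanish. Thus $\lambda(h\zeta^i)=0$ for $0\le i<q$. But $\zeta-\zeta(P)$ has order one in $\OO_W$, since $\theta\zeta(P)\ne0$ and $\theta\eta=0$. So the $h\zeta^i$ span $\OO_W$, and $\lambda=0$. This contradicts the description of $\lambda$ above.
\end{proof}

\begin{proposition}\label{pro:N}
Case (N) does not occur.
\end{proposition}

\begin{proof}
In the chart $z=1$ put $Q=2y-x^2$, so that $dQ=2\alpha$. Let $A$ be an additive polynomial without linear term, and let $w=Q-A(x)$. Then $w$ is not constant on $C$, because $\deg_yf=d-1$. It is an integral of level $p$ with $B_w=z^3/2$. It is invariant under the projective action of the additive group
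$$\gamma_s(x,y)=\bigl(x+s,\ y+sx+(s^2+A(s))/2\bigr),$$
whose generator is $\theta$.

Clearly $w$ is split at affine points. At a point $R\ne O$ of the line $z=0$, choose formal coordinates in which the action is $(\xi,\eta)\mapsto(\xi+s,\eta)$. The line is then $\eta=0$, and invariance gives $w\in K((\eta))$. So $w$ is split outside $O$.

By Lemma \ref{lm:local}, the levels of these integrals divide $N$. Choose $A$ so that $w|_C=u^q$ with $q$ maximal. We may assume $\deg A<q$.

By Lemma \ref{lm:coset}, $f=F(x^q,w)$ for a polynomial $F(X,w)$. The polynomial $F_X(x^q,w)$ is the coefficient of $s^q$ in $f\circ\gamma_s$, so it has degree at most $d$ in $x,y$. On $C$ we have $(\theta u)^q=-F_X/F_w$ and $g=2z^{d-3}F_w$. Hence $\psi=-z^dF_X/g$. By \eqref{eq:g}, $g$ has a pole at $O$. So $\psi$ is regular and vanishes at $O$.

\noindent\textbf{Case 1:} $p\mid N/q$. Then $\psi$ is a cubic form without the term $y^3$. Thus on $C$
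$$(\theta u)^q=b_2(x)y^2+b_1(x)y+b_0(x),\qquad\deg b_i\le3-i .$$
The right side is killed by $\theta$ on $C$, hence identically. This means $b_2'=0$, $b_1'=-2xb_2$ and $b_0'=-xb_1$. The degree bounds force $b_2=0$, and so $(\theta u)^q=c_1Q+c_2x^3+c_0$, where $c_2=0$ unless $p=3$.

Now $c_1A(x)+c_2x^3=(\theta u)^q-c_1w-c_0$ is a $q$-th power on $C$, hence a polynomial in $x^q$. Therefore
$$\theta u=a_1u+a_2x+a_0,\qquad a_i\in K,$$
with $a_2=0$ unless $q=3$. If $q=3$, then $A=0$. At $O$ the function $x$ has a pole of order $j-1$, while $u$ and $\theta u$ then have poles of order at most $2(j-1)/3$. So $a_2=0$ in this case too.

From $0=\theta^pu=a_1^{p-1}\theta u$ we conclude that $\theta u$ is a constant $a$. Then $u-ax$ is a $p$-th power, and $w-a^qx^q$ has level $pq$. This contradicts the choice of $q$.

\noindent\textbf{Case 2:} $p\nmid N/q$. Lemma \ref{lm:residue}(b) with $G=1$ gives $d\le8$ and $q\ge d-4$. So $(d,q)$ is $(7,3)$, $(7,5)$ or $(8,7)$. In each case $q=p$ and $w=Q$.

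Let $(d,q)=(7,3)$. If $P$ lay on $z=0$, this line would meet $C$ with multiplicity at least $6+2$. So $W$ lies on a smooth conic $Q=\mathrm{const}$. Its tangent line at $P$ has order two in $\OO_W$, contrary to Lemma \ref{lm:residue}(a).

Let $p\ge5$ and $d\in\{p+1,p+2\}$. Since $\theta x=1$, we have $x=t+s^p$ with $s\in K(t)$. Hence $j=2$ or $j\equiv1\bmod p$. By Lemma \ref{lm:local}, the other branches on $z=0$ meet this line with multiplicities divisible by $p$. So either $j=d=p+1$, or $j=2$ and there is exactly one other such branch, with multiplicity $p$.

In both cases $s$ has a single pole, which is simple. At this pole $Q$ has a pole of order $2p$. It has no other pole: if $j=2$, its pole order at $O$ is at most $2$ and divisible by $p$. So $s$ is a coordinate on $\PP^1$ and $u$ is a quadratic polynomial in $s$. After translating $s$ and $t$, we may assume that $u$ is even in $s$.

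Two parameters $\pm s$ in the affine part of the curve now have the same image whenever $2s^p=t(-s)-t(s)$. Here $t=as+b$ or $t=a/(s-c)+b$, with $a\ne0$. For $s\neq0$ the condition becomes
$$s^{p-1}+a=0\qquad\text{or}\qquad s^{p-1}(s^2-c^2)+a=0,$$
respectively. As $C$ has only one singular point, the polynomial on the left has exactly two roots $\pm s_0\neq0$. But the first polynomial has $p-1\ge4$ roots. The second would have to equal $(s^2-s_0^2)^{(p+1)/2}$, which has at least four non-zero terms. This is a contradiction.
\end{proof}

\begin{proposition}\label{pro:S}
In case (S), either Theorem \ref{thm:odd}(ii) holds, or we can normalize the coordinates and $\theta$ so that $\theta=y\partial_y-z\partial_z$, $(1:0:0)\notin C$, and on $C$
\begin{equation}\label{eq:conic}
yz/x^2=u^r,\qquad\theta u=c(u-1),
\end{equation}
where $r>1$ is a power of $p$ and $c\in\FF_p^*$.
\end{proposition}

\begin{proof}
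Let $M\cong\mathbb Z^2$ be the group of Laurent monomials of degree zero. No element other than $1$ is constant on $C$, since an irreducible binomial curve has a point of multiplicity at least $d/2$. So $M$ embeds in the divisor group of $\PP^1$.

Let $w\in M\setminus M^p$ with $\theta w=0$. Modulo $p$, its exponents are proportional to the differences of the eigenvalues of $\theta$. Hence all three are prime to $p$, and $\alpha$ is a constant multiple of $xyz\,dw/w$. Thus $w$ is an integral of level $p$, split outside the vertices. If it has level $q$, then $\frac1q\operatorname{div}(w)$ has order $q$ in the finite torsion subgroup of $\operatorname{Div}(\PP^1)/M$. We may therefore choose $w$ with $w|_C=u^q$ and $q$ maximal.

The group $\Lambda=\langle w\rangle M^q$ has index $q$ in $M$. By Lemma \ref{lm:coset}, the monomials of $f$ lie in one coset $\Gamma$ of $\Lambda$.

The function $\varphi=(\theta u/u)^q$ is not constant. Otherwise $\theta u/u\in\FF_p$, because $\theta^p=\theta$. Then $um$ would be a $p$-th power for some $m\in M$, and $wm^q$ would have level $pq$.

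Up to a constant, $\psi=xyz\,\varphi$. By Lemmas \ref{lm:local} and \ref{lm:vertex}, one of the following two cases holds.

\noindent\textbf{Case 1:} $\psi$ is regular on $C$. Then $xyz\,\varphi$ is a cubic form. By Lemma \ref{lm:coset}, $\varphi$ is a linear combination of those monomials $m/xyz$, with $m$ cubic, which lie in $\Lambda$. A ratio of two distinct coordinates is not killed by $\theta$. So $m$ is one of $xyz,x^3,y^3,z^3$.

The cubic vanishes at each vertex on $C$, since $\varphi$ has no pole there. As $\varphi$ is not constant, $C$ misses exactly one vertex, say $(1:0:0)$. Moreover $yz/x^2\in\Lambda$ and $\varphi=c_0+c_1x^2/yz$ with $c_1\ne0$.

We may replace $w$ by $yz/x^2$, which changes $\varphi$ by an invertible affine transformation. Then $\theta u=cu+c'$ with $c'\ne0$. The identity $\theta^pu=\theta u$ gives $c\in\FF_p^*$. Rescaling $x$ and $\theta$, we obtain \eqref{eq:conic} with $r=q$.

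\noindent\textbf{Case 2:} $P$ is not a vertex and $p\nmid N/q$. Lemma \ref{lm:residue} with $G=1$ gives $q\ge d-4$, and
\begin{equation}\label{eq:test}
\text{there is no monomial $h\in K[x,y,z]$ with $h(P)\ne0$ and $h\,(xyz)^2\in\Gamma$.}
\end{equation}
If $N>q$ and $P$ lies on a coordinate line, this line meets $C$ at $P$ with multiplicity at least $2q$, by Lemma \ref{lm:local}. Together with $q\ge d-4$ this forces $(d,q)=(7,3)$.

Assume (S2), say with $(0:0:1)\notin C$. Then $z^d\in\Gamma$, and
$$\Gamma=\{x^iy^jz^{d-i-j}: j\equiv\mu i\bmod q\}$$
for some $\mu$ with $p\nmid\mu(\mu+1)$. Also $q\le d-1$. There are $q-1$ such pairs $(i,j)$ in $[1,q-1]^2$. None has $i+j=q$, and they are permuted by $(i,j)\mapsto(q-i,q-j)$. So $(q-1)/2$ of them satisfy $i+j\le q-1\le d-2$. At most two have $i=1$ or $j=1$. For $q\ge7$ this contradicts \eqref{eq:test}.

If $q\le5$, then $d=7$ and $\mu\equiv1$. The latter is clear for $q=3$, and for $q=5$ it holds because $f$ contains $x^6y$ or $x^6z$. Thus $x^2y^2z^3\in\Gamma$. The line $z=0$ passes through two vertices on $C$, so it cannot contain $P$, as $2q+2>7$. Again \eqref{eq:test} fails.

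So (S1) holds, and $N=d^2-3d+3$. Smoothness at $(1:0:0)$ means that $f$ contains $x^{d-1}y$ or $x^{d-1}z$, and likewise at the other vertices. Choose one such monomial at each vertex. Up to a permutation of coordinates we get
$$x^{d-1}y,\ y^{d-1}z,\ z^{d-1}x\qquad\text{or}\qquad x^{d-1}y,\ y^{d-1}x,\ z^{d-1}x .$$
Their ratios generate a subgroup $\Lambda_0\subset\Lambda$ of index $N$ or $N-1$ in $M$, respectively. Since $q\mid N$, the first alternative holds. The group $M/\Lambda_0$ is cyclic, so $\Lambda$ is the only subgroup of index $q$ containing $\Lambda_0$. Hence it is invariant under cyclic permutation of $x,y,z$.

Draw the Laurent monomials of degree $d$ as an equilateral lattice of side $1$. Then $\Gamma$ is an equilateral lattice of side $\sqrt q$. We refer to $(d/3,d/3,d/3)$ as the centre.

Suppose $N>q$. As $3\nmid31$, the point $P$ lies on no coordinate line. If $3\mid N/q$, then $p\ne3$ and $3\mid d$. The centre is the barycentre of three points of $\Gamma$, so it lies in $\Gamma$, contrary to \eqref{eq:test}. Otherwise $N\ge7q$, since $N$ is never divisible by $2$ or $5$, and $d\ge8$, since $31$ is prime. Then $4q\le4N/7<(d-3)^2$. Some point of $\Gamma$ is within distance $\sqrt{q/3}$ of the centre. The three lines on which an exponent equals $1$ are at the larger distance $(d-3)/(2\sqrt3)$. So all exponents of this point are at least $2$, again contrary to \eqref{eq:test}.

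Thus $N=q$, and the three chosen monomials form a fundamental triangle of $\Gamma$. All other points of $\Gamma$ have distance at least $2\sqrt{N/3}>d/\sqrt3$ from the centre, so they have a negative exponent. Hence $f$ is a trinomial, and after scaling the coordinates $C=H_d$.
\end{proof}

\begin{proposition}\label{pro:conic}
In the second alternative of Proposition \ref{pro:S}, $C$ is projectively equivalent to $C_r$.
\end{proposition}

\begin{proof}
We are in case (S2) or (S3). Let $\nu(0)=P_1=(0:1:0)$ and $\nu(\infty)=P_2=(0:0:1)$. Put $Q=yz-x^2$. Then $Q/x^2=(u-1)^r$ on $C$, and $\alpha=x^3\,d(Q/x^2)$.

\emph{Step 1: two integrals.} For an integer $a\equiv cr\bmod pr$ put
$$w=Q\,x^{a-2}y^{-a},\qquad w'=Q\,x^{-a-2}z^{a}=w\,(yz/x^2)^a .$$
Neither is constant on $C$, since $w$ is linear in $z$ and $w'$ is linear in $y$. We have $\alpha=xQ\,dw/w=xQ\,dw'/w'$. On $C$, the function $w$ is the $r$-th power of $(u-1)(y/x)^{-a/r}$, which is killed by $\theta$. So $w$ has level $pr$.

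Choose $a$ and a level $q$ of $w$ so that $q$ is as large as possible subject to $q\le r^2$. On $C$ write $w=v^q$ and $w'=(v')^q$, where $v'=vu^{ar/q}$. Put $\varphi=(\theta v/v)^q$ and $\varphi'=(\theta v'/v')^q$. By \eqref{eq:conic},
\begin{equation}\label{eq:diff}
\varphi'=\varphi\ \text{ if }q<r^2,\qquad \varphi'-\varphi=c^2\,(Q/yz)^r\ \text{ if }q=r^2 .
\end{equation}
Interchanging $y$ and $z$ changes the signs of $\theta,c,a$ and interchanges $w$ and $w'$.

The charts $y\ne0$ and $z\neq0$ cover $C$. On the first, $w=(Q/y^2)(x/y)^{a-2}$ is a monomial in the coordinates $Q/y^2$ and $x/y$. So it is split outside $P_1$, and Lemma \ref{lm:vertex} applies at $P_1$. The same holds for $w'$ on the second chart. Hence $xQ\varphi$ is regular where $y\ne0$, and $xQ\varphi'$ is regular where $z\neq0$. The only exception is the point $P$, in the case
\begin{equation}\label{eq:exc}
\text{(S2) holds and }p\nmid N/q .
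\end{equation}
If $q=r^2$, put $S=y^rxQ\varphi$ and $S'=z^rxQ\varphi'$. Then \eqref{eq:diff} reads
\begin{equation}\label{eq:rel}
y^rS'-z^rS=c^2xQ^{r+1}\quad\text{on }C .
\end{equation}
So, with the same exception, $xQ\varphi$ is regular on all of $C$ if $q<r^2$, and $S,S'$ are regular on all of $C$ if $q=r^2$.

\emph{Step 2: congruences.} Let $j_i$ and $k_i$ be the intersection multiplicities of $C$ at $P_i$ with $x=0$ and $Q=0$. Then $\min(j_i,k_i)$ is the multiplicity of $C$ at $P_i$. Since $w$ is a $q$-th power, every other branch meets $x=0$ and $Q=0$ with multiplicities divisible by $q$. Using also the orders of $w$ at $P_1$ and of $w'$ at $P_2$, we get modulo $q$
\begin{equation}\label{eq:cong}
j_1+j_2\equiv d,\quad k_1+k_2\equiv2d,\quad k_1\equiv(2-a)j_1,\quad k_2\equiv(2+a)j_2 .
\end{equation}
Hence $a(j_2-j_1)\equiv0\bmod q$. For $q=r^2$ this gives
\begin{equation}\label{eq:cong2}
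2j_1\equiv2j_2\equiv k_1\equiv k_2\equiv d\pmod r .
\end{equation}

\emph{Step 3: assume that \eqref{eq:exc} fails.} Suppose $q<r^2$. Then $xQ\varphi$ is a cubic form. It is killed by $\theta$ and vanishes at $P_1$ and $P_2$, so it is a combination of $xyz$ and $x^3$. Thus $\varphi=c_0+c_1(u-1)^{-r}$. Now $\varphi$ is a $q$-th power, $q>r$, and $u$ is not a $p$-th power. So $c_1=0$, and $\theta v=kv$ for some $k\in\FF_p$. Replacing $a$ by $a+kq$ gives an integral of level $pq\le r^2$, a contradiction.

So $q=r^2$, and $S,S'$ are forms of degree $r+3$. The relation \eqref{eq:rel} does not hold at $(1:0:0)$. It is therefore a non-trivial equation satisfied by $C$, and
$$d\le2r+3\le q .$$
In case (S2), $pq$ would divide $d-1$ or $d-2$. Hence (S3) holds, and by symmetry we may assume $P=P_2$. By \eqref{eq:cong}, $j_1+j_2=d$. Moreover $j_2$ is even, because it lies in the semigroup $\langle2,N\rangle$ and is less than $N$.

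Suppose $j_1>1$. Then $k_1=1$, so $k_2\ne2$ by \eqref{eq:cong2}, and $j_2=2$. Now \eqref{eq:cong2} gives $4\equiv1\equiv d\bmod r$. Thus $r=3$, $d=7$ and $j_1=5$. By \eqref{eq:cong}, $1\equiv5(2-a)\bmod9$. So $9\mid a$, contrary to $a\equiv cr\bmod pr$.

Hence $j_1=1$. Then $j_2\le2r+2$ is even and congruent to $1$ modulo $r$. So $j_2=r+1$ and $d=r+2$.

Write $\nu=(x:y:z)$ with polynomials in $t$. We may take $x=t$. Since $k_1\ge2$, $u$ is a polynomial, and $u(0)=1$ by \eqref{eq:conic}. The polynomials $y$ and $z$ are coprime, $y(0)\neq0$, and $yz=t^2u^r$. So $y=Y^r$ and $z=t^2Z^r$ with $YZ=u$. Here $\deg z=r+2$, and $\deg y=r$ because $P$ is a double point and $j_2>2$. Thus $Y$ and $Z$ are linear.

The quadratic polynomial $u-1$ is an eigenfunction of $t\,d/dt$, hence a multiple of $t^2$. After rescaling $t$ and the coordinates, $Y=1+t$ and $Z=1-t$. So $C=C_r$.

\emph{Step 4: assume that \eqref{eq:exc} holds.} We must reach a contradiction. Here $q\ge9$ divides $d-1$ or $d-2$, so $d\ge10$. If $q<r^2$, Lemma \ref{lm:residue}(b) with $G=1$ gives $d\le8$. So $q=r^2$. We apply the same lemma to $w$ with $G=y^r$ if $y(P)\neq0$, and to $w'$ with $G=z^r$ otherwise. It gives $r^2+1\le d\le2r+8$. Hence
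$$p=r=3,\qquad q=9,\qquad d\in\{10,11\}.$$
Only $a$ modulo $q$ matters, so by symmetry we may take $a=3$. Then $w=xQ/y^3$ and $w'=z^3Q/x^5$. Also $x(P)\ne0$, since otherwise $C$ would meet $x=0$ with multiplicity at least $18$.

By Lemma \ref{lm:coset}, the monomials of $f/y^d$, as a polynomial in $x/y$ and $Q/y^2$, lie in one coset of $\langle w,(x/y)^9\rangle$. The analogous statement holds for $f/z^d$ and $\langle w',(x/z)^9\rangle$. We now use Lemma \ref{lm:residue}(c) with $B=xQ$.

Let $d=11$. By \eqref{eq:cong2}, $k_1,k_2>1$. So $f/y^d$ contains the term $Q/y^2$, and $f/z^d$ contains $Q/z^2$. Further $j_1=1$ and $k_1\ge8$ by \eqref{eq:cong}. As $8+18>2d$, we have $Q(P)\ne0$. If $y(P)\ne0$ take $h=Q$, and otherwise take $h=x^2$. The identities
$$Q\cdot y^3B^2=Qy^9\,w^2,\qquad x^2\cdot z^3B^2=Qz^9\,w'(x/z)^9$$
contradict Lemma \ref{lm:residue}(c).

Let $d=10$. By \eqref{eq:cong2}, $j_1,j_2>1$. So $k_1=k_2=1$, and $f/y^d$ contains the term $x/y$. By \eqref{eq:cong}, $j_1=8$ and $j_2=2$. If $y(P)\ne0$, then $h=x$ gives a contradiction, because $x\cdot y^3B^2=xy^9w^2$.

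\emph{Step 5: the case $p=3$, $d=10$, $y(P)=0$.} The multiplicities just found allow us to write
$$x=t^8,\qquad Q=tE^9,\qquad y=Y^3,$$
where $\deg E=2$, $\deg Y=3$ and $E(0)Y(0)\neq0$. Then
$$u-1=E^3/t^5,\qquad v=tE/Y .$$
The roots $t_1,t_2,t_3$ of $Y$ are zeros of $u$, which are simple by \eqref{eq:conic}. So they are distinct. Number them so that $P=\nu(t_1)=\nu(t_2)$. We have
$$v=\sum_{i=1}^3m_i\frac t{t-t_i},\qquad m_i=\frac{E(t_i)}{Y'(t_i)}\ne0,\qquad \sum_i m_i=v(\infty)\neq0 .$$

The two branches at $P$ have contact of order $\delta=36$, and $u^9$ and $(uv)^9=w'$ are regular at $P$. So the expansions of $u$, and those of $uv$, in a common parameter $\xi$ agree on the two branches modulo $\xi^4$. Hence the expansions of $v$ in the parameter $u$ at $t_1$ and $t_2$ agree modulo $u^3$. The same holds for $v^3$, and also for $\theta^2v$, because $\theta=c(u-1)\,d/du$ preserves $u^3K[[u]]$.

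Since $(1-u)/t$ is a cube, we have $1-u=t/t_i+O(u^3)$ at $t_i$. Therefore
\begin{equation}\label{eq:exp}
v=-\frac{m_i}u+m_i+\sum_{j\ne i}\frac{m_jt_i}{t_i-t_j}+O(u)\quad\text{at }t_i .
\end{equation}
So $m_1=m_2$. We multiply $v$ by a constant to get $m_1=m_2=1$. As $\theta=\pm t\,d/dt$, direct differentiation gives
$$v^3-v+\theta^2v=\sum_i(m_i^3-m_i)\frac{t^3}{(t-t_i)^3}=(m_3^3-m_3)\frac{t^3}{(t-t_3)^3}.$$
This function takes equal values at $t_1$ and $t_2$. Hence $m_3=\pm1$, and $\sum m_i\ne0$ gives $m_3=-1$.

Since $E(t_i)^3=-t_i^5$, the numbers $Y'(t_i)^{-3}$ are proportional to $m_it_i^{-5}$. Put $n_i=t_3/t_i$. Cubing the identities $\sum1/Y'(t_i)=\sum t_i/Y'(t_i)=0$, we obtain
$$n_1^5+n_2^5=1,\qquad n_1^2+n_2^2=1 .$$
Let $\sigma=n_1+n_2$ and $\pi=n_1n_2$. The second equation says that $\pi=1-\sigma^2$. The first then becomes
$$0=\sigma^5+\sigma+1=(\sigma-1)^2(\sigma^3-\sigma^2+1).$$
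Equality of the constant terms in \eqref{eq:exp} reads
$$\frac{\sigma}{n_2-n_1}=\frac{n_1-n_2}{(1-n_1)(1-n_2)} .$$
This is $\sigma+\sigma\pi-\pi=0$, that is, $\sigma^3-\sigma^2+\sigma+1=0$. This polynomial does not vanish at $\sigma=1$, and it has no root in common with $\sigma^3-\sigma^2+1$. So \eqref{eq:exc} is impossible, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
The listed curves are extremal by Examples \ref{ex:Cq} and \ref{ex:Kd}. Conversely, let $C$ be extremal. By Lemma \ref{lm:cases} and Proposition \ref{pro:N} we are in case (S). Propositions \ref{pro:S} and \ref{pro:conic} then give (ii) or (i).
\end{proof}

The numbers $d-2$ and $d^2-3d+3$ are coprime, and all curves in Theorems \ref{thm:two} and \ref{thm:odd} have injective normalization. This gives the following.

\begin{corollary}
In any positive characteristic, the singular point of an extremal curve of degree $d\ge7$ is a cusp. For odd $p$ there is at most one such curve in each degree, up to projective equivalence.
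\end{corollary}

Let $k_p(d)$ be the largest $k$ such that some irreducible plane curve of degree $d$ in characteristic $p$ has a point of type $A_k$.

\begin{corollary}
For every prime $p$ we have $\limsup_{d\to\infty}k_p(d)/d^2=1$. For $d\ge7$ we have $k_p(d)=(d-1)(d-2)$ in the degrees of Theorems \ref{thm:two} and \ref{thm:odd}, and $k_p(d)\le d(d-3)$ in all other degrees.
\end{corollary}

\begin{remark}
(1) The hypothesis $d\ge7$ cannot be weakened. Yoshihara's sextic specializes to an extremal curve in all but finitely many characteristics, and its singular point has two branches.

(2) The cusp of $C_q$ is $\rho^2=\xi^{q^2+q+1}$, with both exponents prime to $p$. Its Milnor number is therefore $2\delta$, as in characteristic zero. So the asymptotic bound $\frac34d^2$ of Theorem \ref{thm:GN} fails in odd characteristic even for singularities without wild vanishing cycles.
\end{remark}

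\begin{example}
For $7\le d\le15$, the characteristics in which an extremal curve of degree $d$ exists are as follows.
$$
\begin{array}{c|c|c|c|c|c|c|c|c|c}
d&7&8&9&10&11&12&13&14&15\\ \hline
p&5,\,31&2,\,43&2,\,7&2,\,73&3&\text{none}&11&157&13
\end{array}
$$
\end{example}

For a fixed prime the extremal degrees are exponentially sparse. Our results do not give the size of $k_p(d)$ between them.

\begin{problem}
Determine $\liminf_{d\to\infty}k_p(d)/d^2$. Is it smaller than $1$, and does it depend on $p$?
\end{problem}

\end{document}
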